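\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\E}{\mathbb E}\newcommand{\cV}{\mathcal V}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\SO}{\mathrm{SO}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\ph}{\mathrm{ph}}\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Pontryagin classes of locally symmetric manifolds]{Higher Pontryagin classes of locally symmetric manifolds of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finite-volume locally symmetric manifold of noncompact type modelled on a simple Lie group. We prove that either all rational Pontryagin classes of $M$ vanish, or $p_i(M)\neq0$ for every $i$ between $2$ and a fixed positive multiple of $\dim M$. We list the manifolds for which all the classes vanish, extending Tshishiku's classification of the closed ones. For closed $M$ we also decide, in every degree, whether the Pontryagin character vanishes.
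\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected semisimple Lie group with finite center and no compact factors, $K$ a maximal compact subgroup, and $\Gamma\subset G$ a torsion-free lattice. We do not assume that $\Gamma$ is cocompact. The quotient $M=\Gamma\backslash G/K$ is a manifold of finite volume, with Pontryagin classes $p_i(M)\in H^{4i}(M;\Q)$.

\begin{qu}\label{q}
For which $M$ and which $i$ is $p_i(M)\ne0$?
\end{qu}

For closed $M$, Borel and Hirzebruch \cite{BH} reduced this question to deciding whether a polynomial lies in an ideal. They and Takeuchi \cite{Ta} worked out examples, and Tshishiku \cite{Ts} treated every group in low degrees. We name Lie groups up to local isomorphism, and write $\cV$ for the list consisting of the complex simple groups together with $\SL_n(\R)$, $\SU^*_{2n}$, $\SO_{n,1}$ and $E_{6(-26)}$.

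\begin{thm}[Tshishiku \cite{Ts}]\label{thm:T}
Let $G$ be simple and $M$ closed. If $G\in\cV$, then $p_i(M)=0$ for all $i>0$. If $G$ is $\SO_{p,p}$ $(p\ge4)$, $\Sp_{p,p}$ $(p\ge2)$, $E_{6(6)}$, $E_{7(7)}$, $E_{8(8)}$ or $F_{4(-20)}$, then $p_1(M)=0$ and $p_2(M)\neq0$. In all other cases $p_1(M)\ne0$.
\end{thm}

For $G\notin\cV$ this leaves open the degrees $i\geq3$ and the noncompact manifolds. We address both.

\medskip
\noindent{\bf Main results.} The first result replaces the range $i\le2$ by a range proportional to the dimension.

\begin{thm}\label{thm:range}
There is an absolute constant $c>0$ with the following property. If $G$ is simple and not in $\cV$, then for every torsion-free lattice $\Gamma\subset G$,
\[p_i(M)\neq0\qquad\text{for all }\ 2\le i\le c\dim M .\]
\end{thm}

Since $p_i(M)=0$ for $4i>\dim M$, the range is optimal up to the value of $c$. The case $i=1$ has to be excluded because of $\SO_{p,p}$ and $\Sp_{p,p}$. In particular, fix any $i\ge2$. Then, apart from finitely many simple groups, $p_i(M)=0$ if and only if $G\in\cV$.

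The second result removes compactness from the classification. The answer now depends on $\Gamma$.

\begin{thm}\label{thm:vol}
Let $\Gamma\subset G$ be irreducible. Then $p_i(M)=0$ for all $i>0$ if and only if
\begin{itemize}
\item[(i)] every simple factor of $G$ is in $\cV$, or
\item[(ii)] $G=\SU_{2,1}$ and $M$ is noncompact, or
\item[(iii)] $G=\Sp_4(\R)$ and $\Gamma$ has $\Q$-rank $2$.
\end{itemize}
In every other case $p_1(M)\ne0$ or $p_2(M)\neq0$.
\end{thm}

Every $M$ is finitely covered by a product of irreducible ones, so this covers all lattices. The vanishing in (ii) is trivial and that in (iii) is known \cite{SV,GKT}. What is new is that there are no further exceptions.

The third result is exact in all degrees. Let $\ph_k(M)\in H^{4k}(M;\Q)$ be the components of the Chern character of $TM\otimes\C$. They generate the same ring as the $p_i(M)$. For $\SO_{p,q}$ with $2\le p\le q$, and for $\Sp_{a,b}$ with $a\le b$, we use the parameters
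\begin{equation}\label{eq:abm}
\SO_{p,q}:\ a=\lfloor p/2\rfloor,\ b=\lfloor q/2\rfloor,\ m=q-p;\qquad \Sp_{a,b}:\ m=2(b-a).
\end{equation}

\begin{thm}\label{thm:ph}
Let $M$ be closed, let $G\notin\cV$ be simple, and let $k\geq1$. Then $\ph_k(M)\neq0$ if and only if $k$ is listed in Table~\ref{tab}.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{l|l}
$G$&$k$\\\hline
$\SU_{1,b}$&$1\le k\le b/2$\\
$\SU_{a,b}$, $2\le a\le b$&$1\le k\le a+b-2$\\
$\SO_{p,q}$, $\Sp_{a,b}$ with $a=1$&$1\le k\le b$ and $4^k\ne m+4$\\
$\SO_{p,q}$, $\Sp_{a,b}$ with $a\ge2$&$1\le k\le 2a+2b-4$, except $k=1$ if $m=0$,\\
&\quad and except $k=3$ if $m=0$ and $a=2$\\
$\Sp_{2n}(\R)$, $\SO^*_{2n+2}$&$1\le k\le 2n-3$\\
$E_{6(2)}$, $E_{7(-5)}$, $E_{8(-24)}$&$1\le k\le 10,\ 16,\ 28$ respectively\\
$E_{7(7)}$, $E_{8(8)}$&$2\le k\le 16,\ 28$ respectively\\
$E_{6(-14)}$, $E_{7(-25)}$&$1\le k\le 8,\ 13$ respectively\\
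$F_{4(4)}$, $G_{2(2)}$&$1\le k\le 7,\ 2$ respectively\\
$E_{6(6)}$, $F_{4(-20)}$&$k=2,4$\\\hline
\end{tabular}
\medskip
\caption{The nonzero components of the Pontryagin character}\label{tab}
\end{table}

We do not answer Question~\ref{q} completely. Theorem~\ref{thm:range} does not decide $p_i(M)$ for $c\dim M<i\le\frac14\dim M$, where further vanishing does occur (Remark~\ref{rmk:top}). The constant $c$ is effective but very small, so that theorem says nothing about the exceptional groups.

\medskip
\noindent{\bf Method of proof.} Theorem~\ref{thm:range} is proved in three steps.

\smallskip
\noindent\underline{Step 1.} We reduce to showing that a homogeneous component $F_i$ of an explicit symmetric function $F$ is nonzero in the cohomology ring of a Grassmannian. For noncompact $M$ this uses Franke's description \cite{Fr} of the kernel of the Borel map. Franke's theorem was applied to characteristic classes before, in \cite{SV} and \cite{GKT}.

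\smallskip
\noindent\underline{Step 2.} We note that expectation in a circular Jacobi ensemble of random unitary matrices annihilates the ideal defining that ring.

\smallskip
\noindent\underline{Step 3.} We show that $F_i/F$ has nonzero expectation, after rescaling the variables. This combines concentration of measure with a saddle point estimate in the style of Hayman \cite{Ha}.

\smallskip
Theorem~\ref{thm:vol} follows from Theorem~\ref{thm:T} and the tools of Step 1. For Theorem~\ref{thm:ph} we use Schur functions for the classical groups. For most exceptional groups we evaluate harmonic polynomials at singular points.

\medskip
\noindent{\bf Structure of the paper.} Sections~\ref{sec:borel} and~\ref{sec:classical} carry out Step 1, and Section~\ref{sec:crit} carries out Steps 2 and 3. Theorems~\ref{thm:range} and~\ref{thm:vol} are proved in Section~\ref{sec:p}, and Theorem~\ref{thm:ph} in Section~\ref{sec:ph}.

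\section{The compact dual and the Borel map}\label{sec:borel}

\subsection{Weights and characteristic classes}
Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$, and let $X_u=U/K$ be the simply connected compact dual of $G/K$. We extend coefficients to $\R$ or $\C$ when convenient. Invariant forms define the \emph{Borel map}
\[j:H^*(X_u)\to H^*(M).\]
It is a ring homomorphism, and it is injective if $M$ is closed. By Chern--Weil theory it sends $p_i(X_u)$ to $\pm p_i(M)$ and $\ph_k(X_u)$ to $\pm\ph_k(M)$.

The characteristic classes of $X_u$ lie in the subring $H^*(BK)/(H^{>0}(BU))$ of $H^*(X_u)$. Let $\beta$ run over the nonzero weights of $\mathfrak p\otimes\C$, one from each pair $\pm\beta$, and put $\sigma_k=\sum_\beta\beta^{2k}$. By \cite{BH},
\begin{equation}\label{eq:p}
\ph_k(X_u)=\frac{2\sigma_k}{(2k)!},\qquad p(X_u)=\prod_\beta(1+\beta^2)=\exp\sum_{k\ge1}\frac{(-1)^{k-1}}k\sigma_k .
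\end{equation}

\subsection{The kernel of the Borel map}
Suppose $\Gamma$ is irreducible and not cocompact. Unless $G$ is $\SO_{n,1}$ or $\SU_{n,1}$, the lattice is arithmetic \cite{Mar,Co,GS}. It then comes from a $\Q$-simple isotropic group $\mathbf G$ with $\mathbf G(\R)$ isogenous to $G$. By transfer, $\ker j$ depends only on the commensurability class of $\Gamma$.

Let $R$ be a proper parabolic $\Q$-subgroup, with rational Langlands decomposition ${}^0L_RA_RN_R$ chosen so that $\mathrm{Lie}(A_R)\subset\mathfrak p$. Let $X_R\subset X_u$ be the compact dual of the symmetric space of ${}^0L_R$.

\begin{thm}[Franke \cite{Fr}; see {\cite[\S3]{SV}} and {\cite[\S4]{GKT}}]\label{thm:F}
For arithmetic $\Gamma$, the kernel of $j$ is the orthogonal complement, under Poincar\'e duality, of the space of classes that restrict to zero on every $X_R$. In particular, $j$ is injective in degrees at most $\min_R\dim N_R$.
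\end{thm}

\begin{lem}\label{lem:Y}
Let $\Gamma$ be arithmetic and let $Y\subset X_u$ be a closed oriented submanifold. Suppose that each $X_R$ is disjoint from some $U$-translate of $Y$. Then every class in $\ker j$ restricts to zero on $Y$.
\end{lem}

\begin{proof}
If $x|_Y\ne0$, choose $\eta\in H^*(Y)$ with $\int_Yx\eta\neq0$. The Gysin image of $\eta$ in $H^*(X_u)$ pairs nontrivially with $x$. Since $U$ is connected, this image can be supported near any translate of $Y$. It therefore restricts to zero on each $X_R$, and $x\notin\ker j$.
\end{proof}

For a point $V\in X_u$, let $\tau_V$ be the involution of $\mathfrak u=\mathrm{Lie}(U)$ given by the symmetry at $V$. Choose $0\ne H\in\mathrm{Lie}(A_R)$ and put $J=\sqrt{-1}\,H\in\mathfrak u$. The symmetry at the base point negates $J$, and ${}^0L_R$ centralizes $J$. Hence
\begin{equation}\label{eq:J}
\tau_V(J)=-J\qquad\text{for all }V\in X_R .
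\end{equation}

The next lemma takes care of the nonarithmetic lattices that concern us.

\begin{lem}\label{lem:ball}
For every lattice in $\SU_{n,1}$, the map $j$ is injective in degrees less than $2n$.
\end{lem}

\begin{proof}
Here $X_u=\C P^n$, so it suffices to show that $\omega^{n-1}$ is not exact, where $\omega$ is the K\"ahler form of $M$. On each cusp, $\omega$ has a primitive of bounded norm, namely a multiple of $d^c$ of the Busemann function. Cutting off, we get a bounded $1$-form $\eta$ on $M$ such that $\omega-d\eta$ has compact support. The cusp cross-sections have volume tending to $0$, so $\int d\eta\wedge\omega^{n-1}=0$ by Stokes' theorem. Thus $\int(\omega-d\eta)\wedge\omega^{n-1}=\int\omega^n\ne0$.
\end{proof}

\section{Characteristic classes for the classical groups}\label{sec:classical}

Let $P_k$ be the power sums and $S_\lambda$ the Schur functions \cite{Mac}. Let $A_{a,b}$ be the ring of symmetric polynomials in $a$ variables, modulo the ideal spanned by the $S_\lambda$ with $\lambda_1>b$. It has a basis consisting of the $S_\lambda$ with $\lambda$ inside the $a\times b$ rectangle. It surjects onto $A_{r,s}$ whenever $r\le a$ and $s\le b$.

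The classical groups outside $\cV$ fall into three types. We use the standard presentations of $H^*(X_u)$ (see \cite{BH,MT}).

\smallskip
\noindent\underline{Type I.} Here $G=\SU_{a,b}$ with $a\le b$, and we put $m=b-a$. The space $X_u$ is the complex Grassmannian, with cohomology $A_{a,b}$. The weights are $y_i-z_l$, and the relations give $P_k(z)=-P_k(y)$. With $P_k=P_k(y)$, the binomial theorem yields
\begin{equation}\label{eq:I}
\sigma_k=mP_{2k}-\sum_{0<l<2k}(-1)^l\binom{2k}lP_lP_{2k-l}.
\end{equation}

\noindent\underline{Type II.} Here $G$ is $\SO_{p,q}$ or $\Sp_{a,b}$, with parameters \eqref{eq:abm}. The space $X_u$ is an oriented real Grassmannian or a quaternionic one. The Pontryagin classes of its tautological bundle generate a copy of $A_{a,b}$ in the variables $y_i^2$. The weights are $y_i\pm z_l$, together with $y_i$ if $q$ is odd and $z_l$ if $p$ is odd. With $P_k=\sum y_i^{2k}=-\sum z_l^{2k}$ we get
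\begin{equation}\label{eq:II}
\sigma_k=mP_k-2\sum_{0<l<k}\binom{2k}{2l}P_lP_{k-l}.
\end{equation}

\noindent\underline{Type III.} Here $G$ is $\Sp_{2n}(\R)$ or $\SO^*_{2n+2}$, and $X_u$ is a space of maximal isotropic subspaces. In both cases the cohomology is the ring $B_n$ of symmetric polynomials in $n$ variables modulo $P_2,P_4,\dots$. The weights are $y_i+y_l$, with $i\le l$ and $i<l$ respectively, so
\begin{equation}\label{eq:III}
\sigma_k=\frac12\sum_{l\text{ odd}}\binom{2k}lP_lP_{2k-l}.
\end{equation}
Whenever $r+s=n$, substituting $(y,-z)$ for the variables gives a homomorphism $B_n\to A_{r,s}$, which doubles each odd $P_l$. In this type we put $a=\lfloor n/2\rfloor$, $b=n-a$ and $m=0$.

\smallskip
In every type, $1\le a\le b$ and $\dim M\le9ab$. Define a symmetric function $Q_k$ to be $(-1)^{k-1}/k$ times the right side of \eqref{eq:I} in Type I, times that of \eqref{eq:II} in Type II, and times four times that of \eqref{eq:III} in Type III. It has degree $dk$, where $d=1$ in Type II and $d=2$ otherwise. Write
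\[F=\exp\sum_{k\ge1}Q_k=\sum_{N\geq0} F_N,\qquad \deg F_N=dN .\]

\begin{prop}\label{prop:red}
Let $G$ be of Type I, II or III with $b\ge2$, and let $\Gamma$ be any torsion-free lattice. If $F_N\ne0$ in $A_{a,b-1}$, then $p_N(M)\ne0$.
\end{prop}

\begin{proof}
The points of $X_u$ are subspaces $V$ of an inner product space, and $\tau_V$ is conjugation by the orthogonal reflection in $V$. Let $E$ be a $2$-plane if $G=\SO_{p,q}$, an isotropic line in Type III, and a complex or quaternionic line in the other cases. Put $Y_E=\{V:V\perp E\}$. All such $E$ are equivalent under $U$.

The manifold $Y_E$ is a space of the same kind as $X_u$, whose associated ring is $A_{a,b-1}$ in Types I and II and $B_{n-1}$ in Type III. Restriction preserves the $P_k$. By \eqref{eq:p}, and by the map $B_{n-1}\to A_{a,b-1}$ in Type III, the hypothesis implies that $p_N(X_u)$ is nonzero on $Y_E$.

It remains to show that $\ker j$ restricts to zero on $Y_E$. This is clear if $M$ is closed, and it follows from Lemma~\ref{lem:ball} if $G=\SU_{1,b}$. Otherwise $\Gamma$ is arithmetic. By \eqref{eq:J}, the skew-adjoint operator $J$ interchanges $V$ and $V^\perp$ for each $V\in X_R$. So if $X_R$ meets $Y_E$, then $JE\perp E$. Take $E$ to be a $J$-invariant line or real $2$-plane on which $J\ne0$. In Type III such a line is automatically isotropic. Then $Y_E$ misses $X_R$, and Lemma~\ref{lem:Y} applies.
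\end{proof}

\begin{rmk}\label{rmk:top}
In Type II with $m=0$, the automorphism $P_k\mapsto-P_k$ of $A_{a,a}$ fixes every $\sigma_k$. It sends $S_\lambda$ to $(-1)^{|\lambda|}S_{\lambda'}$. In each of the degrees $a^2-1$ and $a^2$ the ring is spanned by a single $S_\lambda$, with $\lambda=\lambda'$. So $p_i(M)=0$ for whichever $i\in\{a^2-1,a^2\}$ is odd.
\end{rmk}

\section{A criterion for nonvanishing in $A_{r,s}$}\label{sec:crit}

\subsection{The circular Jacobi ensemble}
Fix $r,s\ge1$ and write $y_l=e^{\sqrt{-1}\,\theta_l}$. Let $\E$ denote expectation for the probability measure on $(-\pi,\pi)^r$ with density proportional to
\[\prod_{l<l'}|y_l-y_{l'}|^2\prod_l|1+y_l|^{2s}.\]
This is a circular Jacobi ensemble \cite{Fo}.

\begin{lem}\label{lem:E}
\begin{itemize}
\item[(a)] Let $f$ be a symmetric polynomial that vanishes in $A_{r,s}$, and let $g$ be symmetric and holomorphic near the closed unit polydisc. Then $\E[fg]=0$.
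\item[(b)] If $g(\theta)$ is real and symmetric with $|\nabla g|\le\ell$, then $\E e^{g-\E g}\le e^{\ell^2/s}$.
\item[(c)] $\E\sum_l|\theta_l|\le r\sqrt{2r/s}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Approximating $g$ by symmetric polynomials, we need only show that $\E S_\lambda=0$ when $\lambda_1>s$. Let $D=\prod_l(1+y_l)^s$. By the Weyl integration formula, $\E S_\lambda$ is proportional to the inner product of the characters $S_\lambda D$ and $D$ of the unitary group. By Pieri's rule, $D$ involves only $S_\nu$ with $\nu_1\le s$, while $S_\lambda D$ involves only $S_\nu$ with $\nu\supset\lambda$.

(b) By symmetry we may work on the convex set $-\pi<\theta_1<\dots<\theta_r<\pi$. There the density is proportional to $e^{-\Phi}$, where
\[\Phi=-2\sum_{l<l'}\log\sin\frac{\theta_{l'}-\theta_l}2-2s\sum_l\log\cos\frac{\theta_l}2 .\]
The first term is convex, and the second has Hessian at least $s/2$. Now apply the standard concentration inequality (see \cite{BL}): if $\mathrm{Hess}\,\Phi\geq\rho>0$ on an open convex set, then $\E e^{g-\E g}\le e^{\ell^2/2\rho}$ for every $\ell$-Lipschitz $g$.

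(c) The density vanishes on the boundary of that set, so integration by parts gives $\E\sum_l\theta_l\,\partial_l\Phi=r$. Since $x\cot(x/2)\le2$ on $(0,2\pi)$,
\[\sum_l\theta_l\,\partial_l\Phi=s\sum_l\theta_l\tan\frac{\theta_l}2-\sum_{l<l'}(\theta_{l'}-\theta_l)\cot\frac{\theta_{l'}-\theta_l}2\ge\frac s2\sum_l\theta_l^2-r(r-1).\]
Hence $\E\sum\theta_l^2\le2r^2/s$, and (c) follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The saddle point estimate}
Let $q_1,q_2,\dots$ be real symmetric polynomials in $r$ variables, with $q_k$ homogeneous of degree $dk$. Assume that $\sum|q_k|$ converges uniformly on a polydisc of radius greater than $1$. Put
\[\bar q_k=\E q_k,\qquad \ell_k=\sup_\theta|\nabla_\theta q_k|.\]
The numbers $\bar q_k$ are real, because the measure is invariant under $\theta\mapsto-\theta$.

\begin{prop}\label{prop:crit}
For each $B\ge1$ there is an $N_0(B)$ with the following property. Suppose that $N\ge N_0(B)$ and
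\begin{itemize}
\item[(1)] $\sum k\bar q_k=N$ and $\sum k^3|\bar q_k|\le BN$;
\item[(2)] $\sum\bar q_k(1-\cos k\phi)\ge N\phi^2/B$ for $|\phi|\le\pi$;
\item[(3)] $(\sum k\ell_k)^2\le Ns/(100B^3)$.
\end{itemize}
Then the component $f_N$ of degree $dN$ of $f=\exp\sum q_k$ is nonzero in $A_{r,s}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:E}(a) it suffices to show that $\E[f_N/f]\ne0$. In this proof $i=\sqrt{-1}$. Fourier inversion and (1) give
\[2\pi\,\E[f_N/f]=\int_{-\pi}^\pi e^{-iN\phi}\,\E\exp\sum_k(e^{ik\phi}-1)q_k\,d\phi=\int_{-\pi}^\pi e^{\Psi(\phi)}\,\E e^{W_\phi}\,d\phi,\]
where
\[\Psi(\phi)=\sum_k\bar q_k(e^{ik\phi}-1-ik\phi),\qquad W_\phi=\sum_k(e^{ik\phi}-1)(q_k-\bar q_k).\]

Let $v=\sum k^2\bar q_k$. By (1) and (2) we have $2N/B\le v\le BN$, and
\[|e^{\Psi}|\le e^{-N\phi^2/B},\qquad|\Psi+v\phi^2/2|\le BN|\phi|^3 .\]
Substitute $\phi=u/\sqrt v$. Dominated convergence shows that $\sqrt v\int e^\Psi d\phi\to\sqrt{2\pi}$ as $N\to\infty$, uniformly for fixed $B$. So $|\int e^\Psi d\phi|\ge1/\sqrt{BN}$ once $N\ge N_0(B)$.

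Put $\eta=1/(100B^3)$ and $\kappa=\sqrt{\eta N}\,|\phi|$. By (3), the real and imaginary parts of $W_\phi$ have gradient at most $\kappa\sqrt s$, and they have mean zero. Applying Lemma~\ref{lem:E}(b) to small multiples of these parts gives $\E|W_\phi|^2\le4\kappa^2$. Applying it to the four functions $\pm2\,\mathrm{Re}\,W_\phi\pm2\,\mathrm{Im}\,W_\phi$ gives $\E e^{2|W_\phi|}\le4e^{16\kappa^2}$. Therefore
\[|\E e^{W_\phi}-1|\le\E\big[|W_\phi|e^{|W_\phi|}\big]\le4\kappa e^{8\kappa^2}.\]
Since $8\eta\le1/(2B)$, it follows that
\[\Big|\int_{-\pi}^\pi e^\Psi(\E e^{W_\phi}-1)\,d\phi\Big|\le4\sqrt{\eta N}\int_\R|\phi|e^{-N\phi^2/2B}d\phi=\frac{0.8}{\sqrt{BN}} .\]
This is smaller than $|\int e^\Psi d\phi|$.
\end{proof}

\section{Computations: Pontryagin classes}\label{sec:p}

\subsection{Two ranges of nonvanishing}
In Type II we also need the transposed series. The involution $P_k\mapsto(-1)^{k-1}P_k$ sends $S_\lambda$ to $S_{\lambda'}$, so it identifies $A_{a,b-1}$ with $A_{b-1,a}$. It sends $F$ to $F^*=\exp\sum Q_k^*$, where
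\[Q_k^*=\frac1k\Big(mP_k+2\sum_{0<l<k}\binom{2k}{2l}P_lP_{k-l}\Big).\]

Specialize to $r$ variables, and put $L=m+r$ and $\one=(1,\dots,1)$. The formulas of Section~\ref{sec:classical} give
\begin{equation}\label{eq:one}
(-1)^{k-1}kQ_k(\one)=\begin{cases}mr+2r^2&\text{(I)}\\ mr-(4^k-4)r^2&\text{(II)}\\4^kr^2&\text{(III)}\end{cases}
\qquad kQ_k^*(\one)=mr+(4^k-4)r^2 .
\end{equation}
They also show that each partial derivative of $Q_k$ is at most $2\cdot4^kL$ in absolute value on the unit polydisc. Write $\bar Q_k=\E Q_k$. Using Lemma~\ref{lem:E}(c) we obtain
\begin{equation}\label{eq:bounds}
|\bar Q_k|\le2\cdot4^krL,\qquad|\bar Q_k-Q_k(\one)|\le3\cdot4^krL\sqrt{r/s},\qquad|\nabla_\theta Q_k|\le2\cdot4^kL\sqrt r .
\end{equation}
The same bounds hold for $Q_k^*$.

We will apply Proposition~\ref{prop:crit} to $q_k=t^kQ_k$ or $q_k=t^kQ_k^*$, with $0<t\le1/8$. Then $f_N$ is $t^NF_N$ or $t^NF_N^*$, the convergence assumption holds, and
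\begin{equation}\label{eq:ell}
\textstyle\sum k\ell_k\le32\,tL\sqrt r .
\end{equation}

\begin{lem}\label{lem:D}
There are absolute constants $\epsilon_1,c_1\in(0,\frac1{10}]$ and $N_1$ such that the following holds. Suppose that $r\le\epsilon_1s$ and $m\le3s$, and in Type II that $r\le m$. If $N_1\le N\le c_1r(m+r)$, then $F_N\ne0$ in $A_{r,s}$.
\end{lem}

\begin{proof}
By \eqref{eq:one}, $Q_1(\one)\ge rL/2$. Taking $\epsilon_1=48^{-2}$, we get $\bar Q_1\ge rL/4$ from \eqref{eq:bounds}. Hence there is an absolute $t_0\le1/8$ such that
\[\sum_{k\ge2}k^3|\bar Q_k|t^k\le\tfrac12\bar Q_1t\qquad\text{for }0<t\le t_0 .\]
For these $t$, the sum $\sum k\bar Q_kt^k$ lies between $\frac12\bar Q_1t$ and $\frac32\bar Q_1t$. If $c_1\le t_0/8$, it therefore equals $N$ for some $t\le8N/(rL)\le8c_1$. Fix this $t$.

Then $\sum k^3|\bar q_k|\le3N$. Since $1-\cos k\phi\le k^2(1-\cos\phi)$,
\[\sum\bar q_k(1-\cos k\phi)\ge\tfrac12\bar Q_1t\,(1-\cos\phi)\ge N\phi^2/15 .\]
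So (1) and (2) hold with $B=15$. Finally, \eqref{eq:ell} and $L\le4s$ give $(\sum k\ell_k)^2\le2^{18}c_1Ns$. This is (3) when $c_1$ is small enough.
\end{proof}

When $m$ is small in Type II, the term $Q_1$ no longer dominates. We use positivity instead.

\begin{lem}\label{lem:P}
There are absolute constants $\epsilon_2\in(0,\frac1{10}]$ and $N_2$ such that the following holds. Let $N\ge N_2$ and $r=\lceil\sqrt{N/c_1}\,\rceil$. If $m\le r\le\epsilon_2s$, then $F_N^*\ne0$ in $A_{r,s}$.
\end{lem}

\begin{proof}
We have $L\le2r$ and $c_1r^2/4\le N\le r^2/10$. By \eqref{eq:one}, every $Q_k^*(\one)$ is nonnegative, with $Q_2^*(\one)\ge6r^2$ and $Q_3^*(\one)\ge20r^2$. At $t=1/8$ we get $\sum kQ_k^*(\one)t^k\ge3r^2/16$. If $\epsilon_2$ is small, \eqref{eq:bounds} shows that $\sum k\bar Q_k^*t^k$ exceeds $N$ at $t=1/8$. So this sum equals $N$ for some $t\le1/8$. The first bound in \eqref{eq:bounds} forces $t\ge t_1$ for an absolute $t_1>0$, and it gives (1) with an absolute $B$.

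Below, $C$ denotes absolute constants independent of $\epsilon_2$. By the second bound in \eqref{eq:bounds},
\[\sum\bar q_k(1-\cos k\phi)\ge r^2t_1^3(2-\cos2\phi-\cos3\phi)-C\sqrt{\epsilon_2}\,r^2\phi^2 .\]
On $[-\pi,\pi]$ the function $2-\cos2\phi-\cos3\phi$ is bounded below by a positive multiple of $\phi^2$. So for all small $\epsilon_2$, (2) holds with an absolute $B$ independent of $\epsilon_2$. Finally, $(\sum k\ell_k)^2\le Cr^3\le C\epsilon_2Ns$, which is (3) for small $\epsilon_2$.
\end{proof}

\subsection{Pontryagin classes in a linear range}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
We choose $c$ small in terms of the constants above. The exceptional groups outside $\cV$ have $\dim M\le128$, so the range is empty for them. Let $G$ be of Type I, II or III, and let $2\le N\le c\dim M\le9c\,ab$. Since $a\le b$, taking $c$ small makes $b$ as large as we wish. By Proposition~\ref{prop:red}, we must show that $F_N\ne0$ in $A_{a,b-1}$. In Type II we may instead show that $F_N^*\ne0$ in $A_{b-1,a}$.

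\smallskip
\noindent{\bf Case 1.} Assume $N<\max(N_1,N_2)$. Then $2N\le b-1$, so it suffices to show that $F_N$ is nonzero as a polynomial in $a$ variables.

In Types I and III, set all $a$ variables equal to $x$. By \eqref{eq:one}, $F$ becomes $(1+x^2)^{a(a+b)}$ or $(1+4x^2)^{a^2}$. The exponents exceed $N$, so $F_N\neq0$.

In Type II with $m\ge5N$, use one variable. Then $F=(1+x)^{m+4}/(1+4x)$, and the coefficient of $x^N$ is $\sum_{l\le N}\binom{m+4}l(-4)^{N-l}$. The terms alternate in sign and strictly increase in absolute value, so the sum is nonzero.

In Type II with $m<5N$, we have $a\ge b-(m+1)/2\ge N$. In one variable, every $Q_k^*$ has a nonnegative coefficient and $Q_N^*$ has a positive one. So $F_N^*\ne0$ in $A_{1,a}$.

\smallskip
\noindent{\bf Case 2.} Assume $N\ge\max(N_1,N_2)$, and that $G$ is of Type I or III, or of Type II with $m\ge\epsilon_1b/4$. Put $s=b-1$, so that $m\le3s$. Let $r=\min(a,\lfloor\epsilon_1s\rfloor)$ in Types I and III, and $r=\min(a,m,\lfloor\epsilon_1s\rfloor)$ in Type II. In each type $r\ge c'a$ and $m+r\ge c'b$ for an absolute $c'>0$. So $N\le c_1r(m+r)$ if $c$ is small, and Lemma~\ref{lem:D} applies.

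\smallskip
\noindent{\bf Case 3.} Assume $N\ge\max(N_1,N_2)$, and that $G$ is of Type II with $m<\epsilon_1b/4$. Then $a\ge b/2$. If $N\le c_1m^2$, apply Lemma~\ref{lem:D} with $r=m\le a$ and $s=b-1$. Otherwise $r=\lceil\sqrt{N/c_1}\,\rceil$ satisfies
\[m\le r\le1+3b\sqrt{c/c_1}\le\epsilon_2a\le b-1\]
for small $c$. Lemma~\ref{lem:P} then shows that $F_N^*\ne0$ in $A_{r,a}$, which is a quotient of $A_{b-1,a}$.
\end{proof}

\subsection{Pontryagin classes of noncompact manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
Every simple group has a cocompact lattice, so Theorem~\ref{thm:T} also describes the classes $p_i(X_u)$. This gives the vanishing in (i), and it proves the theorem for closed $M$. From now on assume that $M$ is noncompact and that $G$ has a simple factor $G_1\notin\cV$. Let $i\in\{1,2\}$ be the least index such that $p_i$ is nonzero on the compact dual $X_{1,u}$ of that factor.

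Suppose $G$ is not simple, and write $X_u=X_{1,u}\times X_u'$. Since $\mathbf G$ is $\Q$-simple, the element $J$ of \eqref{eq:J} has a nonzero component $J'$ in the Lie algebra $\mathfrak u'$ belonging to $X_u'$. Some $V'\in X_u'$ satisfies $\tau_{V'}(J')\ne-J'$. Indeed, otherwise the conjugates of $J'$ would span an ideal of $\mathfrak u'$ inside the $(-1)$-eigenspace of an involution, and such an ideal is abelian. So $X_{1,u}\times\{V'\}$ misses $X_R$. By Lemma~\ref{lem:Y}, $p_i(M)\ne0$.

Now let $G$ be simple. For $\SU_{n,1}$, Lemma~\ref{lem:ball} gives $p_1(M)\ne0$ when $n\ge3$, while $H^4(M)=0$ when $n=2$. For the other groups $\Gamma$ is arithmetic, and Theorem~\ref{thm:F} gives $p_i(M)\ne0$ as soon as $\dim N_R\ge4i$ for all $R$. The least dimension of the unipotent radical of a proper complex parabolic is $n$ in type $A_n$, $2n-1$ in types $B_n$ and $C_n$, $2n-2$ in type $D_n$ $(n\geq4)$, $5$ in type $G_2$, and at least $15$ in the other exceptional types. Comparing with Theorem~\ref{thm:T} leaves four groups.

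For $\SU_{2,2}$, where $i=1$, the maximal real parabolics have $\dim N=4$ and $5$. For $\Sp_{2,2}$, where $i=2$, they have $\dim N=10$ and $11$. So Theorem~\ref{thm:F} still applies.

For $\SO_{4,4}$ we have $F_2=6P_1^2$, which is nonzero in $A_{2,1}$. So $p_2(M)\ne0$ by Proposition~\ref{prop:red}.

For $\Sp_4(\R)=\SO_{2,3}$ we have $\dim M=6$, so only $p_1$ matters. Both $H^2(X_u)$ and $H^4(X_u)$ have dimension one. By Theorem~\ref{thm:F}, $p_1(M)\ne0$ if and only if $H^2(X_u)$ restricts to zero on every $X_R$. The group $\mathbf G$ is isogenous to the special orthogonal group of a rational quadratic form of signature $(2,3)$, and $H^2(X_u)$ is spanned by the Euler class of the tautological $2$-plane bundle. If the $\Q$-rank is $1$, then $R$ stabilizes an isotropic line. In that case $X_R$ consists of $2$-planes containing a fixed vector, so the Euler class vanishes on it. If the $\Q$-rank is $2$, then $\mathbf G$ is split. The stabilizer of a line in the symplectic space $\Q^4$ then has $X_R$ equal to a projective line in $X_u$, on which $H^2(X_u)$ is nonzero.
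\end{proof}

\section{Computations: the Pontryagin character}\label{sec:ph}

This section proves Theorem~\ref{thm:ph}. Since $j$ is injective, we must decide when $\sigma_k\ne0$ in $H^*(X_u)$.

\subsection{Types I and II}
If $a=1$, then $\sigma_k$ is $(m+2)P_1^{2k}$ in Type I and $(m+4-4^k)P_1^k$ in Type II. This gives the corresponding rows of the table.

Let $a\ge2$ and $N=dk$. Up to a multiple of $P_N$ and a nonzero factor, $\sigma_k$ equals $\sum_{0<l<N}C(l)P_lP_{N-l}$. Here $C(l)=C(N-l)$, and $|C(l)|$ is strictly increasing for $l\le N/2$. By the Murnaghan--Nakayama rule, $P_N$ involves only hooks, and $P_lP_{N-l}$ involves only $\lambda$ with at most two diagonal boxes. Such $\lambda$ inside the $a\times b$ rectangle have size at most $2a+2b-4$. So $\sigma_k=0$ for $N>2a+2b-4$.

Each size $N$ from $4$ to $2a+2b-4$ is attained in the rectangle by some $\lambda=(\mu_1,\mu_2\,|\,\nu_1,\nu_2)$, in Frobenius notation. Modulo products, the hook function $S_{(\mu|\nu)}$ is $(-1)^\nu P_{\mu+\nu+1}/(\mu+\nu+1)$. By Giambelli's formula, the coefficient of $S_\lambda$ in $\sum C(l)P_lP_{N-l}$ is therefore
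\[\pm2\big(C(\mu_1+\nu_1+1)-C(\mu_1+\nu_2+1)\big).\]
The two arguments differ because $\nu_1\ne\nu_2$. They do not add up to $N$ because $\mu_1\ne\mu_2$. So this coefficient is nonzero.

The cases $N\le3$ are direct. In Type I, $\sigma_1=(m+2)S_2+(2-m)S_{11}\ne0$. In Type II,
\begin{gather*}
\sigma_1=mS_1,\qquad\sigma_2=(m-12)S_2-(m+12)S_{11},\\
\sigma_3=(m-60)S_3-mS_{21}+(m+60)S_{111}.
\end{gather*}
These vanish exactly as stated in the table.

\subsection{Type III}
Put $u_l=y_l^2$, and let $D$ be the quotient of $\Q[u_1,\dots,u_n]$ by the symmetric polynomials of positive degree. The ring $B_n$ embeds in the coinvariant algebra of the signed permutation group. That algebra is a free $D$-module on the squarefree monomials in the $y_l$. By \eqref{eq:III}, $\sigma_k$ vanishes if and only if its coefficient of $y_1y_2$ does. This coefficient is
\[\sum_l\binom{2k}{2l+1}u_1^lu_2^{k-1-l}=\sum_{2l\le k-1}\left[\binom{2k}{2l+1}-\binom{2k}{2l-1}\right]S_{(k-1-l,\,l)}(u_1,u_2).\]
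It lies in $A_{2,n-2}\subset D$, and every bracket is positive. So it is nonzero exactly when $k-1\le2(n-2)$.

\subsection{The groups $F_{4(-20)}$, $E_{6(6)}$ and $G_{2(2)}$}
For $F_{4(-20)}$, the space $X_u$ is the Cayley plane. Its cohomology is $\Q[u]/(u^3)$ with $\deg u=8$, and $p(X_u)=1+6u+39u^2$ by \cite{BH}. Newton's identities give $\sigma_2=-12u$ and $\sigma_4=-84u^2$. The weights in this case are $\frac12(\pm y_1\pm y_2\pm y_3\pm y_4)$.

For $E_{6(6)}$ the weights are $\pm y_i\pm y_l$ and $\pm y_1\pm y_2\pm y_3\pm y_4$ (see \cite{Ts}). The torus is that of $F_4\subset E_6$, and the invariants of $E_6$ restrict onto those of $F_4$. So the ring of characteristic classes is the same as for $F_{4(-20)}$. The weights $\pm y_i\pm y_l$ form an orbit of $W(F_4)$ and contribute nothing. Hence $\sigma_k$ is $4^k$ times the corresponding class for $F_{4(-20)}$.

For $G_{2(2)}$ the weights are $y_2\pm y_1$ and $y_2\pm3y_1$, and the relations are $y_2^2=-3y_1^2$ and $y_1^6=0$. We get $\sigma_1=8y_1^2$ and $\sigma_2=-160y_1^4$.

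\subsection{Harmonic polynomials}
In the remaining cases $G$ and $K$ have equal rank. The weights of $\mathfrak p$ are the noncompact roots, and $H^*(X_u)$ embeds in the coinvariant algebra of the Weyl group. Let $\Delta(x)=\prod_{\alpha>0}\langle\alpha,x\rangle$. A polynomial $f$ vanishes in the coinvariant algebra if and only if $f(\partial)\Delta=0$ \cite{St}. By Taylor's formula, $\sigma_k\ne0$ if and only if $t^{2k}$ occurs in
\[\Sigma(x,t)=\sum_{\beta\text{ noncompact}}\Delta(x+t\beta),\]
where the sum includes both signs. We will take $x$ orthogonal to some roots. Then only those $\beta$ that are orthogonal to none of them contribute.

\subsection{The groups $E_{6(2)}$, $E_{7(-5)}$, $E_{8(-24)}$, $E_{7(7)}$ and $E_{8(8)}$}
Let $h=12,18,30$ be the Coxeter number, and normalize the roots to have square length $2$. Each root is non-orthogonal to $2h-3$ positive roots, so $\sigma_k=0$ for $k>h-2$. The case $k=1$ is in Theorem~\ref{thm:T}. It remains to show that $\sigma_k\neq0$ for $2\le k\le h-2$.

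There are orthogonal noncompact roots $\gamma_1,\dots,\gamma_4$ whose half-sum is a root. For the first three groups, the noncompact roots are those with $\langle\beta,\alpha_0\rangle=\pm1$ for a fixed root $\alpha_0$. We write $2\alpha_0=\sum\gamma_l$ inside a $D_4$ subsystem. For the last two groups, every vector $\frac12(\pm1,\dots,\pm1)\in\R^8$ with four minus signs is a noncompact root. We take the sign patterns
\[({+}{-}{+}{+}{+}{-}{-}{-}),\ ({+}{-}{+}{-}{-}{+}{+}{-}),\ ({+}{-}{-}{+}{-}{+}{-}{+}),\ ({+}{-}{-}{-}{+}{-}{+}{+}).\]
Changing one sign in $\frac12\sum\pm\gamma_l$ interchanges compact and noncompact roots. So we may assume that $\beta=\frac12\sum\gamma_l$ is noncompact.

A root orthogonal to none of $\gamma_1,\gamma_2,\gamma_3$ has the form $\frac12(\pm\gamma_1\pm\gamma_2\pm\gamma_3+\gamma)$, where $\gamma$ has square length $2$. The vectors $(\gamma\pm\gamma_4)/2$ lie in the root lattice and their square lengths add up to $2$. Hence $\gamma=\pm\gamma_4$. Take $x=x_0+u\gamma_4$, with $x_0$ generic among the vectors orthogonal to all four $\gamma_l$, and with $u\ne0$ small. Eight noncompact roots contribute to $\Sigma$. Using the reflections in $\gamma_1,\gamma_2,\gamma_3$, we get
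\[\Sigma(x,t)=4\big(\Delta(x+t\beta)+\Delta(x-t\beta)\big).\]

The roots orthogonal to $\beta$ contribute to $\Delta(x+t\beta)$ a nonzero factor independent of $t$. The root $\beta$ contributes $2t+u$. The roots with $\langle\delta,\beta\rangle=1$ form $h-2$ pairs $\{\delta,\beta-\delta\}$. With $w=t(t+u)$, such a pair contributes $w+\langle\delta,x\rangle\langle\beta-\delta,x\rangle$. This is $w$ for $\delta=\gamma_1,\gamma_2,\gamma_3$, and it is $w-2u^2$ for $\delta=\gamma_4$. For the other $h-6$ pairs it is $w-\langle\delta,x_0\rangle^2+O(u)$, with $\langle\delta,x_0\rangle\ne0$. So, up to a nonzero factor independent of $t$,
\[\Delta(x+t\beta)=\sum_{l=0}^{h-6}a_l(u)\,(2t+u)(w^{l+4}-2u^2w^{l+3}),\]
where the $a_l$ are polynomials with $a_l(0)\ne0$.

The coefficient of $t^{2k}$ in $(2t+u)w^e$ is $\frac{2k+1}{e+1}\binom{e+1}{2k-e}u^{2e+1-2k}$. Hence the $l$-th summand contributes $a_l(u)\,c_{k,l}\,u^{2l+9-2k}$ to the coefficient of $t^{2k}$, for some number $c_{k,l}$. It suffices to find, for each $k$, one $l\le h-6$ with $c_{k,l}\ne0$, since the least such $l$ gives the lowest order in $u$. We have
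\[c_{2,0}=-9,\qquad c_{3,1}=-21,\qquad c_{k,k-4}=2k+1\quad(4\le k\le h-2).\]

\subsection{The groups $E_{6(-14)}$ and $E_{7(-25)}$}
Here $\dim M=32$ and $54$, which gives the upper bounds. Let $n=5$ and $6$ respectively. In suitable coordinates $(x_1,\dots,x_n,z)$, the roots are the linear forms
\[\pm x_i\pm x_l,\qquad\pm\Big(z+\tfrac12\sum\pm x_l\Big),\qquad\pm2z\ \ (\text{only if }n=6),\]
with an even number of minus signs in the sum. Among the first family, the noncompact roots are $\pm x_1\pm x_l$.

Take a generic point with $x_1=x_2=0$. It is orthogonal to $e_1\pm e_2$, and so
\[\Sigma=2\sum_{l\ge3}\sum_\pm\Delta\big(x+t(e_1\pm e_l)\big).\]
Put $\varphi(v)=\prod_{l\ge3}(v^2-x_l^2)$. For a zero $\xi=\pm x_l$ of $\varphi$, put $C_\xi(v)=\prod\big(v+\frac12\sum_{i\ge3,\,i\ne l}\pm x_i\big)$, the product being over all choices of sign. Multiplying out the roots shows that, up to a nonzero factor independent of $t$, the function $\Sigma$ equals
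\begin{equation}\label{eq:herm}
t\,\varphi(t)\sum_{\varphi(\xi)=0}\frac{(\xi+2t)(\xi+t)\,\varphi(\xi+t)}{(t-\xi)(2\xi+t)\,\varphi'(\xi)}\,C_\xi\big(t+z+\tfrac\xi2\big)\,C_\xi\big(t-z+\tfrac\xi2\big).
\end{equation}
The two factors $C_\xi$ come from the second family of roots, and the rest comes from the first.

By the residue theorem, the coefficient of the highest power of $z$ in \eqref{eq:herm} is $t^2(2\varphi(2t)-n\varphi(t))$. Since $2n$ is not a power of $4$, this contains $t^{2k}$ for $1\le k\le n-1$.

For larger $k$, let $x_3,\dots,x_n\to0$. The coefficients of $C_\xi$ are polynomials in those of the polynomial quotient of $\varphi(v)$ by $v^2-\xi^2$. That quotient tends to $(v^{2n-4}-\xi^{2n-4})/(v^2-\xi^2)$. It follows that $C_\xi(v+\xi/2)$ tends to $C(v,\xi)$, where
\begin{align*}
n=5:&\quad C(v,\xi)=v(v+\xi)(v^2+v\xi+\xi^2),\\
n=6:&\quad C(v,\xi)=v^2(v+\xi)^2(v^2+v\xi+\xi^2)^2+\xi^6(v+\xi/2)^2 .
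\end{align*}
The sum in \eqref{eq:herm} is a sum of residues, and it tends to a residue at $\xi=0$. The limit of \eqref{eq:herm} is homogeneous of degree $2n-2+2^{n-2}$ in $(t,z)$. At $t=1$ it is the coefficient of $\xi^{2n-5}$ in
\[\frac{(2+\xi)(1+\xi)^{2n-3}}{(1-\xi)(1+2\xi)}\,C(1+z,\xi)\,C(1-z,\xi).\]
The Taylor coefficients of the fraction begin $2,13,40,77,108,123$ for $n=5$, and $2,17,68,170,302,416,482,506$ for $n=6$. With $w=1-z^2$, the required coefficient is
\begin{align*}
n=5:&\quad123w^4+432w^3+696w^2+432w,\\
n=6:&\quad506w^8+3856w^7+14520w^6+30144w^5\\
&\qquad+29580w^4+9888w^3+2240w^2+256w .
\end{align*}
These coefficients are all positive, so every even power of $z$ up to $z^{2^{n-2}}$ occurs. By homogeneity, $t^{2k}$ occurs in $\Sigma$ for $n-1\le k\le n-1+2^{n-3}$. The upper ends are $8$ and $13$, as required.

\subsection{The group $F_{4(4)}$}
Here $\dim M=28$, so $\sigma_k=0$ for $k>7$. The roots are $\pm e_i\pm e_l$, $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. The noncompact ones satisfy $\langle\beta,e_1+e_2\rangle=\pm1$.

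Take $x=(0,u,u,v)$, which is orthogonal to $e_1$ and $e_2-e_3$. The contributions of $\pm e_1\pm e_3$ cancel under the reflection in $e_1$. Only $\pm\frac12(1,1,-1,\pm1)$ remain. Up to a nonzero factor that is independent of $t$ and even in $v$, the polynomial $\Delta(t,u+t,u-t,v+t)$ equals
\[g=t^2(u^2-t^2)(u^2-4t^2)\,(v+t)(v+2t)^2(v-2t)(v+4t)\,\psi\big((v+2t)^2\big),\]
where $\psi(y)=(u^2-y)(4u^2-y)$. Since $g$ is odd in $(v,t)$, the reflection in $e_4$ shows that $\Sigma(x,2t)$ is a nonzero multiple of the part of $g$ that is even in $t$.

The leading term of $g$ in $u$ is $4u^8(v^5t^2+7v^4t^3+10v^3t^4+\cdots)$, which settles $k=1,2$. The term of $g$ that is linear in $v$ is
\[-32\,v\,t^6(u^2-t^2)(u^2-4t^2)\big(\tfrac74\psi(4t^2)+4t^2\psi'(4t^2)\big).\]
Each of the last three factors has nonzero coefficients that alternate in sign as a polynomial in $t^2$. So $t^{2k}$ occurs for $3\le k\le7$. This completes the proof of Theorem~\ref{thm:ph}.\qed

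\end{document}
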